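\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\codeg}{\operatorname{codeg}}
\newcommand{\E}{\mathbb{E}}

\title{The Total Colouring Conjecture for Graphs Without Dense Spots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vizing's Theorem colours the edges of a graph of maximum degree $\Delta$ with $\Delta+1$ colours. The Total Colouring Conjecture of Behzad and Vizing, open since the 1960s, asserts that one more colour is enough to colour the vertices as well.

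We prove the conjecture for all graphs of large maximum degree in which no $2\Delta$ vertices span more than $\Delta^2/\log^C\Delta$ edges, where $C$ is an absolute constant. There is no condition on the number of vertices, the degeneracy or the chromatic index. In particular, for every $t$, the conjecture holds for all $K_{t,t}$-free graphs of sufficiently large maximum degree, and so for all graphs of girth at least five and large maximum degree.

Our main tool shifts many bichromatic paths at once in order to control which colours are available at which vertices. It applies to every graph and does not require the paths to be short.
\end{abstract}

\section{Introduction \& Related work}

A colouring of the edges of a simple graph $G$ is \emph{proper} if adjacent edges get different colours. Vizing~\cite{vizing64} proved that $\Delta+1$ colours always suffice, where $\Delta$ is the maximum degree. With this many colours, every vertex has an \emph{available} colour, one that appears on none of its edges. Vizing's proof moves available colours around by shifting a fan and a bichromatic path, which together form a \emph{Vizing chain}.

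A recent line of work asks how much local control such shifts can give. Greb\'\i k and Pikhurko~\cite{GP} and Bernshteyn~\cite{bernshteyn} truncate and concatenate Vizing chains so that only few edges are recoloured. Christiansen~\cite{christiansen} used these multi-step chains to extend any partial colouring by recolouring $O(\Delta^7\log n)$ edges. He also proved the Local Vizing Theorem conjectured in~\cite{BDLP}: each edge $uv$ can be given a colour that is at most $\max\{d(u),d(v)\}+1$. That proof keeps track of how a shift changes the available colours, and it steers them towards a condition at each single vertex.

We ask whether the available colours of \emph{neighbouring} vertices can be steered too. This is one of the oldest questions in the area. A \emph{total colouring} colours both the edges and the vertices so that adjacent or incident elements get different colours. Equivalently, it is a proper edge-colouring together with a choice of one available colour at each vertex, such that the choices form a proper vertex colouring. Let $\chi''(G)$ be the least number of colours needed. The \emph{Total Colouring Conjecture} of Behzad~\cite{behzad} and Vizing~\cite{vizing68} states that $\chi''(G)\le\Delta+2$ for every simple graph. Equality holds for $K_{\Delta,\Delta}$ and for complete graphs of even order.

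\paragraph{General bounds}
Hind~\cite{hind} proved $\chi''\le\chi'+2\lceil\sqrt{\chi}\rceil$, where $\chi'$ and $\chi$ are the chromatic index and the chromatic number. Hind, Molloy and Reed~\cite{HMR} proved $\chi''\le\Delta+\operatorname{poly}(\log\Delta)$. Molloy and Reed~\cite{MR} then obtained $\chi''\le\Delta+10^{26}$ for large $\Delta$. The fractional version of the conjecture is a theorem of Kilakos and Reed~\cite{KR}.

\paragraph{The exact bound}
The conjecture is easy for bipartite graphs, and it is known for $\Delta\le5$~\cite{kostochka}. It is also known when $\Delta$ is large compared with the degeneracy or the maximum average degree~\cite{BKW,INZ}, which includes planar graphs of large degree. At the other extreme, it holds for $n$-vertex graphs with $\Delta\ge 3n/4$~\cite{HH}, and for large regular graphs of degree at least $(1+\eps)n/2$~\cite{DMS}. These results leave out the non-bipartite regular graphs whose degree is large but much smaller than $n$. To our knowledge, the conjecture was open for these graphs even under the assumption of girth at least five.

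\subsection{Results}
A vertex lies on at most $\Delta^3/2$ cycles of length four, and the two tight examples above come close to this number. We prove the conjecture whenever the count is smaller by a polylogarithmic factor.

\begin{theorem}\label{thm:main}
There are absolute constants $C$ and $\Delta_0$ such that the following holds for all $\Delta\ge\Delta_0$. If $G$ has maximum degree $\Delta$ and every vertex lies on at most $\Delta^3/\log^C\Delta$ cycles of length four, then $\chi''(G)\le\Delta+2$.
\end{theorem}

Thus a counterexample of large degree has to contain a small dense subgraph.

\begin{corollary}\label{cor:dense}
Let $G$ have maximum degree $\Delta\ge\Delta_0$. If no set of at most $2\Delta$ vertices spans more than $\Delta^2/\log^C\Delta$ edges, then $\chi''(G)\le\Delta+2$.
\end{corollary}

\begin{corollary}\label{cor:Ktt}
For every $t$ there is a $\Delta_t$ such that $\chi''(G)\le\Delta+2$ for every graph $G$ that has maximum degree $\Delta\ge\Delta_t$ and no $K_{t,t}$ subgraph.
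\end{corollary}

We do not prove the full conjecture. Graphs with dense spots and graphs of small degree are not covered. However, the tool that gives the exact bound holds for all graphs. It says that two available colours per vertex are enough on any vertex set of small induced degree.

\begin{theorem}\label{thm:two}
There is an absolute constant $\gamma\in(0,1)$ such that the following holds for every integer $m\ge1$ and all $\Delta$ that are large enough in terms of $m$. Let $G$ have maximum degree at most $\Delta$, and let $q=mb\ge\Delta/2$, where $b$ is a power of two. Let $H$ be a spanning subgraph of $G$ of maximum degree at most $q-1$. Let $Z$ be a set of vertices of degree at most $q-2$ in $H$, such that $G[Z]$ has maximum degree at most $\gamma q$.

Then $H$ has a proper $q$-edge-colouring in which every vertex of $Z$ can pick an available colour so that the picks form a proper colouring of $G[Z]$.
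\end{theorem}

\subsection{High-level overview}
Think of each available colour as a \emph{token} lying on its vertex. Shifting a maximal bichromatic path changes just two tokens, one at each end. Multi-step Vizing chains truncate such paths because they care about the recoloured edges. We only care about the tokens, so the length of the path is irrelevant. We pair up the colours and decide for each path separately whether to shift it. Since each decision affects two tokens, the Lov\'asz Local Lemma applies regardless of the size of the graph. By halving the palette repeatedly, we scatter the tokens over the colours.

There is one thing that this cannot do. Two tokens on adjacent vertices may be the two ends of the same path in every round, and then they are never separated. But three tokens are never the ends of one path. So we can reach a state in which every token has the same colour as at most one neighbouring token. If every vertex owns two tokens, this is enough to make a proper choice. This is the proof of Theorem~\ref{thm:two}.

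It remains to colour all but a small fraction of each neighbourhood, using a small set of $k$ colours. We cannot waste anything here. Each of these colours must form a matching that misses \emph{exactly} the vertices that receive the colour. Then the remaining edges form a graph of maximum degree at most $\Delta-k+1$, and Theorem~\ref{thm:two} finishes the colouring with $\Delta-k+2$ new colours.

We start from $k$ classes of a Vizing colouring whose tokens have been scattered. We modify them along short alternating paths, which we call \emph{links}. A link either creates two new tokens or moves an old one. Because there are few $4$-cycles, the links from any given vertex end at many different vertices. We find a partial vertex colouring that is evenly distributed over these ends. Hall's theorem then selects links that put the tokens where we need them.

\paragraph{Earlier ideas that we use}
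Recolouring within pairs of colours appears in Hind's bound~\cite{hind}. Removing matchings that avoid prescribed independent sets is the approach of~\cite{HH,HMR}. Repeated halving with the Local Lemma follows Alon~\cite{alon}. The random partition in Section~\ref{sec:even} follows Alon, Krivelevich and Sudakov~\cite{AKS}. Shifting paths between matched blocks of colours is also used, for a different purpose, by Assadi et al.~\cite{ABBCSZ}.

\subsection{Outline of the paper}
Section~\ref{sec:prelim} fixes notation and tools. Section~\ref{sec:scatter} gives two ways of scattering tokens. We use them to prove Theorem~\ref{thm:two} in Section~\ref{sec:app1}, and to find the initial matchings in Section~\ref{sec:app2}. Section~\ref{sec:app3} proves Theorem~\ref{thm:main} and its corollaries.

\section{Preliminaries \& Notation}\label{sec:prelim}
Graphs are finite and simple unless stated otherwise, and $\log$ is the natural logarithm. We write $N(v)$ for the neighbourhood of $v$ in $G$, and we put $\codeg(u,v)=|N(u)\cap N(v)|$. If a matching $M$ covers $v$, then $M(v)$ is the partner of $v$. For a set $A$, we let $M(A)$ be the set of partners of the covered vertices of $A$. Asymptotic notation refers to $\Delta\to\infty$ and is uniform in the number of vertices.

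We use the following standard tools~\cite{AS,mcdiarmid,LP}.

\paragraph{Concentration}
Let $X$ be a sum of independent random variables in $[0,a]$, and let $\E X\le\mu$. The Chernoff bound gives $\Pr[|X-\E X|\ge\rho\mu]\le2\exp(-\rho^2\mu/(3a))$ for $0<\rho\le1$. If $a=1$, it also gives $\Pr[X\ge s]\le2^{-s}$ for $s\ge6\mu$.

McDiarmid's inequality concerns a function $X$ of independent variables, where the $i$th variable can change $X$ by at most $c_i$. It states that $\Pr[|X-\E X|\ge s]\le2\exp(-2s^2/\sum_ic_i^2)$. We mostly use one special case. Let $X=\sum_ja_jY_j$, where $0\le a_j\le a$, $\sum_ja_j\le S$ and $Y_j\in\{0,1\}$. Suppose that each $Y_j$ depends on at most $D$ variables, and that each variable influences at most $D$ of the $Y_j$. Then $c_i\le Da$ and $\sum_ic_i\le DS$, so
\begin{equation}\label{eq:conc}
\Pr[|X-\E X|\ge s]\le2\exp\left(-\frac{2s^2}{D^2aS}\right).
\end{equation}

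\paragraph{The Local Lemma}
Consider finitely many events determined by independent variables, and write $B\sim B'$ if two distinct events share a variable. Suppose that there are numbers $x_B\in(0,1)$ with $\Pr[B]\le x_B\prod_{B'\sim B}(1-x_{B'})$ for every $B$. Then some outcome avoids all the events.

We call an event \emph{negligible} if its probability is $\exp(-\Omega(\log^2\Delta))$. For large $\Delta$, negligible events can all be avoided if each shares variables with only $\Delta^{O(1)}$ others.

\paragraph{Matchings}
Consider a bipartite multigraph and a set $A$ on one side. Suppose that, for some $D>0$, every vertex of $A$ has degree at least $D$, and every vertex on the other side sends at most $D$ edges to $A$. Then Hall's theorem gives a matching that covers $A$. The Mendelsohn--Dulmage theorem states that if $A$ and $B$ lie on opposite sides and each is covered by some matching, then one matching covers $A\cup B$.

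\subsection{Tokens and shifts}
Fix a proper edge-colouring of a spanning subgraph $H$ of $G$. Place one \emph{token} of colour $\alpha$ on $v$ for each colour $\alpha$ available at $v$.

For two colours $\alpha\ne\beta$, consider the spanning subgraph formed by the edges with these colours. Its components are even cycles and paths, where an isolated vertex counts as a path. Each path carries exactly two tokens with colours in $\{\alpha,\beta\}$, and the cycles carry none. To \emph{shift} a path is to exchange $\alpha$ and $\beta$ on its edges and on its two tokens. The edge-colouring stays proper, and the tokens still describe the available colours. Tokens keep their identity under shifts, and they never leave their vertex.

In a \emph{round} we choose disjoint pairs of colours, and we call one colour of each pair \emph{left} and the other \emph{right}. Every path of every pair has a \emph{coin}, which decides whether the path is shifted. All these shifts can be made at the same time.

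\begin{observation}\label{obs:coins}
Each token with a paired colour is controlled by exactly one coin, and the two values of this coin put the token on opposite sides. Each coin controls exactly two tokens.
\end{observation}

Suppose that the coins are fair and independent. Give some of these tokens weights in $[0,a]$ with total $S$, and let $Y$ be the weight that ends up on the left. Then \eqref{eq:conc} with $D=2$ gives
\begin{equation}\label{eq:coins}
\Pr[|Y-S/2|\ge s]\le2\exp\left(-\frac{s^2}{2aS}\right).
\end{equation}

\section{Scattering tokens}\label{sec:scatter}
In this section we are given disjoint sets of colours of equal size, called \emph{blocks}. Some tokens with colours in the blocks are \emph{marked}, at most two on each vertex. We only shift paths whose two colours lie in the blocks.

\paragraph{Spreading over blocks}
The first lemma distributes the marked tokens of every neighbourhood over the blocks.

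\begin{lemma}\label{lem:spread}
Let $G$ have maximum degree at most $\Delta$, where $\Delta$ is large, and let there be $m$ blocks. Let $n(v)$ be the number of marked tokens on $N(v)$. After a suitable sequence of rounds, for every vertex $v$, each block contains at most $2n(v)/m+\Delta^{2/3}\log_2m$ of these tokens.
\end{lemma}
\begin{proof}
Take two blocks, pair their colours by a bijection, and use fair coins. For a vertex $v$, consider the at most $2\Delta$ marked tokens on $N(v)$ that lie in these two blocks. By \eqref{eq:coins}, the event that one block gets more than half of them plus $\Delta^{2/3}$ is negligible. This event depends on at most $2\Delta$ coins, and each coin is relevant to at most $2\Delta$ vertices. So one round can \emph{average} the two blocks for all $v$ at once, with error at most $\Delta^{2/3}$.

Let $2^j$ be the largest power of two that is at most $m$. Index the first $2^j$ blocks by $\{0,1\}^j$. For $i=1,\dots,j$, average all pairs of blocks whose indices differ only in coordinate $i$. Each of these blocks then contains at most $n(v)/2^j+j\Delta^{2/3}$ of the marked tokens on $N(v)$. Now do the same for the last $2^j$ blocks. As $2^j>m/2$, every block belongs to one of the two groups, and the bound follows.
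\end{proof}

\paragraph{Separating within blocks}
A \emph{halving round} splits every block into a left half and a right half, and pairs the colours of the two halves by a bijection. Afterwards the halves become the new blocks. Two tokens in different blocks can never come to the same block through halving rounds.

Let $w$ assign a weight $w(t,t')=w(t',t)\in[0,1]$ to every pair of distinct marked tokens. The \emph{load} of a marked token $t$ is the sum of $w(t,t')$ over the other marked tokens $t'$ in its current block.

\begin{lemma}\label{lem:separate}
There is an absolute integer constant $K_0$ with the following property. Suppose that all loads are at most $W$, and that the block size is divisible by $2^j$. Then $j$ halving rounds can make all loads at most $K_0(W/2^j+1)$.
\end{lemma}
\begin{proof}
We first show that if $W\ge2$, then one round can make all loads at most $W/2+AW^{2/3}$, where $A\ge2$ is an absolute constant.

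For a marked token $t$ and an integer $i\ge0$, let $X_{t,i}$ be the set of marked tokens $t'$ in the block of $t$ with $2^{-i-1}<w(t,t')\le2^{-i}$. Let $S_{t,i}$ be the total weight of these pairs, and put $\rho_i=2^{i+1}W$. Then $|X_{t,i}|\le2^{i+1}S_{t,i}\le\rho_i$. Since $w$ is symmetric, each token also belongs to $X_{t,i}$ for at most $\rho_i$ choices of $t$.

Use fair coins. For non-empty $X_{t,i}$, let $B_{t,i}$ be the event that the part of $S_{t,i}$ on the left differs from $S_{t,i}/2$ by at least $s_{t,i}$, where
\[
s_{t,i}^2=2^{1-i}S_{t,i}\left(5\log\rho_i+|X_{t,i}|/W^3\right).
\]
By \eqref{eq:coins}, we have $\Pr[B_{t,i}]\le\rho_i^{-4}\exp(-|X_{t,i}|/W^3)$. In the Local Lemma, give $B_{t,i}$ the number $x=\rho_i^{-4}$. The coins of $B_{t,i}$ control at most $2|X_{t,i}|$ tokens. Hence the numbers $x$ of the events that share a coin with $B_{t,i}$ sum to at most
\[
2|X_{t,i}|\sum_{i'\ge0}\rho_{i'}^{-3}=\frac{2|X_{t,i}|}{7W^3}.
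\]
As $1-x\ge e^{-2x}$ for these numbers, the product of the factors $1-x$ is at least $\exp(-|X_{t,i}|/W^3)$. So all the events can be avoided. Whichever side $t$ lands on, its new load is then at most $W/2+\sum_is_{t,i}$, and
\[
\sum_is_{t,i}\le\sum_{i\ge0}\sqrt{10\cdot2^{-i}W\log\rho_i}+\sum_{i\ge0}\frac{2S_{t,i}}{W^{3/2}}=O\bigl(\sqrt{W\log W}\bigr).
\]
This proves the statement about one round.

Write the current bound as $u^3$, starting from $u_0^3=\max\{W,2\}$. Since $u^3/2+Au^2\le(2^{-1/3}u+A)^3$, one round replaces $u$ by $2^{-1/3}u+A$. After $j$ rounds we have $u\le2^{-j/3}u_0+5A$, and therefore $u^3\le4u_0^3/2^j+500A^3$.
\end{proof}

\section{Application 1: Choosing from two available colours}\label{sec:app1}
Lemma~\ref{lem:separate} reduces the number of conflicts at a token to a constant. The next lemma lets us go down to one. A triple of tokens is \emph{broken} if the three tokens are not all in the same block.

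\begin{lemma}\label{lem:triples}
For any family of pairwise disjoint triples of marked tokens, there is a halving round after which all the triples are broken.
\end{lemma}
\begin{proof}
Form a multigraph whose vertices are the triples. It has an edge for each coin whose two tokens lie in two different triples. Different components share no coins, so we may consider a single component. Root a spanning tree of this component at a triple $r$ that has degree at most one in the tree. At least two tokens of $r$ are controlled by coins outside the tree.

If two such tokens have different coins, set these coins so that the two tokens land on opposite sides. This breaks $r$. Otherwise there are exactly two such tokens, and they share a coin that affects no other triple. In that case we postpone this coin. Set all other coins outside the tree arbitrarily.

Now process the triples other than $r$, children before parents. When we reach a triple, only the coin joining it to its parent is unset. This coin controls exactly one token of the triple, so we can set it to break the triple. Finally, if a coin was postponed, set it so that one of its two tokens lands opposite the third token of $r$.
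\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Put $s=20K_0^2$ and $\gamma=2^{-s}/5$. By Vizing's Theorem, $H$ has a proper $q$-edge-colouring. Mark two tokens on every vertex of $Z$, and divide the colours into $m$ blocks of size $b$. Say that two marked tokens \emph{conflict} if they lie in the same block and their vertices are adjacent in $G$.

There are at most $2\gamma q$ marked tokens on the neighbours of any vertex of $Z$. After applying Lemma~\ref{lem:spread}, every marked token therefore conflicts with at most $4\gamma b+\Delta^{2/3}\log_2m\le5\gamma b$ others.

Next, give weight $1$ to the pairs of marked tokens on adjacent vertices, and weight $0$ to all other pairs. Apply Lemma~\ref{lem:separate} with $j=\log_2b-s$. The blocks now have size $2^s$, and every marked token conflicts with at most $K_0(5\gamma2^s+1)=2K_0$ others.

Consider all triples consisting of a token and two tokens that conflict with it. A token lies in at most $\frac32(2K_0)^2$ such triples, so each triple meets fewer than $s$ others. We can thus partition the triples into $s$ families of pairwise disjoint triples. Use the remaining $s$ halving rounds to break these families one at a time, by Lemma~\ref{lem:triples}.

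The blocks are now single colours. No new conflict has been created, and all the triples are broken. Hence the conflicting pairs form a matching on the marked tokens. The pairs of marked tokens on a common vertex form a second matching. The union of two matchings is bipartite. One side of a bipartition contains exactly one marked token from each vertex of $Z$, and it contains no conflicting pair. The colours of the tokens on this side are the required picks.
\end{proof}

\section{Application 2: Matchings with scattered tokens}\label{sec:app2}
A regular graph need not have a perfect matching, so some tokens cannot be avoided. The next lemma keeps them from crowding together.

\begin{lemma}\label{lem:matchings}
For every $\eps\in(0,1)$ there is a $K\ge1$ such that the following holds for all large $\Delta$. Every $\Delta$-regular graph has at least $\Delta/2$ pairwise disjoint matchings $M_c$ whose sets $U_c$ of uncovered vertices are pairwise disjoint and satisfy:
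\begin{enumerate}[(i)]
\item every vertex has at most $\eps\Delta$ neighbours in $U_c$;
\item every $u\in U_c$ has at most $\eps\Delta$ neighbours $y$ with $|N(y)\cap U_c|>K$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a proper $(\Delta+1)$-edge-colouring. Every vertex carries exactly one token. Put $m=\lceil3/\eps\rceil$, and let $b$ be the largest power of two with $mb\le\Delta+1$, so that $mb>\Delta/2$. Choose $m$ blocks of size $b$, and mark all tokens with colours in these blocks. By Lemma~\ref{lem:spread}, we may assume that each block contains at most $\eps\Delta$ tokens from each neighbourhood.

Give the tokens on $u$ and $u'$ the weight $\codeg(u,u')/\Delta$. All loads are at most $\Delta$. Apply Lemma~\ref{lem:separate} with $j=\log_2b$, and let the $M_c$ be the resulting classes of the $mb$ colours in the blocks. No token has left its original block, so (i) holds. Since $\Delta/b<2m$, every $u\in U_c$ satisfies
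\[
\sum_{y\in N(u)}|N(y)\cap U_c|=\sum_{u'\in U_c}\codeg(u,u')\le\bigl(1+K_0(2m+1)\bigr)\Delta .
\]
So (ii) holds with $K=(1+K_0(2m+1))/\eps$.
\end{proof}

\section{Application 3: Total colouring with $\Delta+2$ colours}\label{sec:app3}
Let $\gamma$ be as in Theorem~\ref{thm:two}. We fix the constants
\[
h=\lceil4/\gamma\rceil,\qquad\eps=\frac1{12h},\qquad\eta=\frac{\eps}{4hK},
\]
where $K$ is given by Lemma~\ref{lem:matchings} for this $\eps$. Let $r\ge2$ be an integer that is large enough in terms of $\eps$ and $\eta$. Put $\tau=\lceil64r/(\eta\eps^2)\rceil$ and $C=32\tau+57$. Assume that $\Delta$ is large in terms of all these constants, and write
\[
\lambda=\log\Delta,\qquad d=\lambda^4,\qquad\theta=\lambda^{-8\tau-14}.
\]

Let $G$ be as in Theorem~\ref{thm:main}. We first make it regular. Take two copies of $G$, and join every vertex of degree less than $\Delta$ to its own copy. This adds at most $\Delta$ new $4$-cycles at each vertex. After at most $\Delta$ such steps we have a $\Delta$-regular supergraph, and it suffices to colour that.

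So assume that $G$ is $\Delta$-regular, with at most $\Delta^3/\lambda^C+\Delta^2$ cycles of length four at each vertex. The number of $4$-cycles at $v$ is $\sum_{u\ne v}\binom{\codeg(u,v)}2$, and $\sum_u\codeg(u,v)=\Delta^2$. Hence, for every $v$,
\begin{equation}\label{eq:codeg}
\sum_u\codeg(u,v)^2\le2\Delta^3/\lambda^C+4\Delta^2\le\theta^4\Delta^3.
\end{equation}

Let $b$ be the power of two with $\eta\Delta/2<b\le\eta\Delta$. Choose an integer $k\in[\eta\Delta,2\eta\Delta]$ such that $b$ divides $\Delta+2-k$. Let $P$ be a set of $k$ colours. The main lemma of this section uses these colours on most of the vertices.

\begin{lemma}\label{lem:bulk}
There are pairwise disjoint matchings $M'_c$, for $c\in P$, whose sets $I_c$ of uncovered vertices are pairwise disjoint and independent in $G$. Moreover, every vertex has at most $2\Delta/h$ neighbours outside $\bigcup_cI_c$.
\end{lemma}

We prove it in the next three subsections. Fix $k$ of the matchings from Lemma~\ref{lem:matchings}, and call them $M_c$ for $c\in P$. Let $R$ be the set of edges in none of them. Every vertex meets at least $\Delta-k\ge(1-\eps)\Delta$ edges of $R$.

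\subsection{Links}
\begin{definition}
A \emph{link} of colour $c\in P$ is a path of one of two kinds.
\begin{itemize}
\item A \emph{pair link} is a path $v\,x\,y\,y'\,x'\,w$ with $vx,\,yy',\,x'w\in M_c$ and $xy,\,y'x'\in R$.
\item A \emph{moving link} is a path $x\,y\,y'\,x'\,w$ with $x\in U_c$ and $|N(y)\cap U_c|\le K$, where $yy',\,x'w\in M_c$ and $xy,\,y'x'\in R$. We put $v=x$.
\end{itemize}
In both cases the link goes \emph{from} $v$ \emph{to} $w$. A pair link and its reversal are the same link, so it also goes from $w$ to $v$. The edges $xy$, $yy'$ and $y'x'$ are the \emph{interior} edges, and $yy'$ is the \emph{middle} edge.
\end{definition}

To \emph{shift} a link is to replace its edges in $M_c$ by its two edges in $R$. Shifting a pair link uncovers $v$ and $w$. Shifting a moving link covers $v$ and uncovers $w$. No other vertex changes its status.

Whenever two vertices are joined by more than $\theta\Delta$ links of colour $c$, we \emph{discard} all these links. Let $\mu_{c,v}(w)$ be the number of remaining links of colour $c$ from $v$ to $w$, divided by $\Delta^2$. We regard $\mu_{c,v}$ as a measure on the vertices. Each of its atoms is at most $\theta/\Delta$.

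\begin{lemma}\label{lem:links}
For all $c$ and $v$, the total mass of $\mu_{c,v}$ lies in $[1-6\eps,1]$. At most $K\Delta$ moving links of colour $c$ go to any given vertex.
\end{lemma}
\begin{proof}
The vertex $v$ determines $x$, namely $x=v$ if $v\in U_c$ and $x=M_c(v)$ otherwise. A link from $v$ is then determined by $y$ and $x'$, so there are at most $\Delta^2$ such links.

For $y$ we may take any $R$-neighbour of $x$ outside $U_c$. For a moving link we must also exclude the vertices in Lemma~\ref{lem:matchings}(ii). This leaves at least $(1-3\eps)\Delta$ choices. For $x'$ we may take any $R$-neighbour of $y'$ outside $U_c\cup\{v,x\}$, which gives at least $(1-2\eps)\Delta-2$ choices. All these choices yield paths. So there are at least $(1-5\eps)\Delta^2$ links from $v$ before we discard any.

Put $A=M_c(N(x))$. At most $|N(M_c(w))\cap A|$ links go from $v$ to $w$. Since $|A|\le\Delta$, the Cauchy--Schwarz inequality and \eqref{eq:codeg} give
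\[
\sum_z|N(z)\cap A|^2=\sum_{a\in A}\sum_{a'\in A}\codeg(a,a')\le\Delta\sqrt{\Delta\cdot\theta^4\Delta^3}=\theta^2\Delta^3.
\]
Therefore at most $\theta^2\Delta^3/(\theta\Delta)=\theta\Delta^2\le\eps\Delta^2$ links from $v$ are discarded.

Finally, in a moving link to $w$ the vertex $x'$ is determined. There are at most $\Delta$ choices for $y'$, and then at most $K$ choices for $x$.
\end{proof}

\subsection{An evenly spread vertex colouring}\label{sec:even}
Next we choose the independent sets in which the tokens will end up. Each set is divided into $2h$ parts by a \emph{label} in $\{1,\dots,2h\}$. The vertices with label $1$ or $2h$ serve as a reserve. Vertices with any other label are called \emph{required}.

\begin{lemma}\label{lem:even}
There are pairwise disjoint independent sets $J_c$, for $c\in P$, each partitioned by the labels into $J_{c,1},\dots,J_{c,2h}$, such that for all $c$, $v$ and $i$:
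\begin{enumerate}[(a)]
\item $(1-8\eps)/(2hk)\le\mu_{c,v}(J_{c,i})\le(1+\eps)/(2hk)$;
\item all but at most $2\Delta/h$ neighbours of $v$ are required vertices;
\item $|N(v)\cap J_c|\le d$ and $|M_c(N(v))\cap J_c|\le d$, and there are at most $d$ colours $c'$ with $M_{c'}(v)\in J_{c'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Partition $P$ into \emph{groups} $P_j$ with sizes between $\lambda^3$ and $3\lambda^3$. Partition each group into \emph{cells} with sizes between $r$ and $2r$. We first assign the vertices to groups, which makes the degrees polylogarithmic. We then colour within each group by a local random rule.

\medskip\noindent\textbf{Assigning the groups.}
Independently for each vertex, put it in the set $V_j$ with probability $|P_j|/k$. Write $d_j=2|P_j|/\eta$, so that $d_j\le d$. Call $u\ne v$ \emph{heavy} for $v$ if $\codeg(u,v)>\theta\Delta$. By \eqref{eq:codeg}, at most $\theta^2\Delta$ vertices are heavy for $v$. We ask for the following, for all $v$, $j$ and $c\in P_j$.
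\begin{enumerate}[(G1)]
\item $|N(v)\cap V_j|\le d_j$ and $|M_c(N(v))\cap V_j|\le d_j$.
\item There are at most $d$ colours $c'$ such that $M_{c'}(v)$ is assigned to the group of $c'$.
\item At most $\lambda^2$ vertices of $V_j$ are heavy for $v$. If $u\ne v$ is not heavy for $v$, then $u$ and $v$ have at most $\lambda^2$ common neighbours in $V_j$.
\item $\mu_{c,v}(V_j)$ is within a factor $1\pm1/\lambda$ of its expectation.
\end{enumerate}
Each of these quantities is a sum of independent variables. For (G2), this is because the vertices $M_{c'}(v)$ are distinct. The expectations are at most $d_j/2$ in (G1), at most $3\lambda^3$ in (G2), and at most $1$ in (G3). In (G4) the expectation is at least $\lambda^3/(2k)$, and the terms are at most $\theta/\Delta$. By the Chernoff bound, every failure event is negligible.

There are $\Delta^{O(1)}$ non-trivial events for each $v$, and they involve only vertices within distance $5$ of $v$. So we can fix an assignment that satisfies (G1)--(G4). We will choose $J_c\subseteq V_j$ for $c\in P_j$. Then (c) follows from (G1) and (G2).

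For $\ell\ge3$, every vertex $v$ of $G[V_j]$ lies on at most
\begin{equation}\label{eq:cycles}
2\lambda^2d_j^{\,\ell-2}
\end{equation}
cycles $v\,v_1\cdots v_{\ell-1}$ of $G[V_j]$. Indeed, if $v_{\ell-2}$ is heavy for $v$, then there are at most $\lambda^2$ choices for $v_{\ell-2}$. Otherwise there are at most $\lambda^2$ choices for $v_{\ell-1}$. In both cases each other vertex has at most $d_j$ choices.

\medskip\noindent\textbf{Colouring within the groups.}
Every $v\in V_j$ makes the following choices, independently of the other vertices. It picks a cell $Q\subseteq P_j$ with probability $|Q|/|P_j|$. It then picks a uniform ordering of $Q$, a uniform \emph{time} in $\{1,\dots,\tau\}$ and a uniform label. Let $F$ be the subgraph of $G$ formed by the edges whose ends picked the same cell.

The vertices act in order of time. If $v$ has an $F$-neighbour with the same time, then $v$ stays uncoloured. Otherwise $v$ takes the first colour in its ordering that no earlier $F$-neighbour has taken, provided that there is one. Let $J_c$ be the set of vertices that take colour $c$. These sets are disjoint and independent. The outcome at $v$ depends only on the choices made within distance $\tau$ of $v$ in $G[V_j]$.

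\begin{claim}
Given that $v$ picks the cell $Q$, it is coloured with probability at least $1-\eps$.
\end{claim}
\begin{proof}
The expected degree of $v$ in $F$ is at most $2|Q|/\eta$. So, except with probability $\eps/4$, this degree is at most $n_0=8|Q|/(\eta\eps)$.

Suppose that the ball of radius $\tau$ around $v$ in $F$ does not induce a tree. Then $F$ contains a cycle of some length $\ell\le2\tau+1$, joined to $v$ by a path of some length $p$ with $0\le p\le\tau$. By \eqref{eq:cycles}, the graph $G[V_j]$ has at most $2\lambda^2d_j^{\,p+\ell-2}$ such subgraphs for given $p$ and $\ell$. Each of them lies in $F$ with probability $(|Q|/|P_j|)^{p+\ell-1}$. The total probability is $O(\lambda^2/d_j)=o(1)$, which is at most $\eps/4$.

Now fix the cells of all vertices so that neither exception occurs, and fix the time of $v$. The probability that an $F$-neighbour has the same time as $v$ is at most $n_0/\tau\le\eps/4$.

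Let each $F$-neighbour of $v$ \emph{report} its colour if it is coloured before the time of $v$, and report nothing otherwise. A report depends only on the time of $v$ and on the choices made in that neighbour's branch of the tree. So the reports are independent. The distribution of each report is invariant under permutations of $Q$. Hence a given colour is unreported with probability at least
\[
(1-1/|Q|)^{n_0}\ge p_0:=4^{-8/(\eta\eps)}.
\]
One report changes the number of unreported colours by at most one. By McDiarmid's inequality, all colours are reported with probability at most $2\exp(-2p_0^2|Q|^2/n_0)\le2\exp(-p_0^2\eta\eps r/4)$. This is at most $\eps/4$ for large $r$. Adding the four probabilities proves the claim.
\end{proof}

The rule is symmetric in the colours of a cell and in the labels. For $v\in V_j$ and $c\in P_j$, the claim therefore gives
\[
\frac{1-\eps}{2h|P_j|}\le\Pr[v\in J_{c,i}]\le\frac1{2h|P_j|}.
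\]
Together with (G4) and Lemma~\ref{lem:links}, this shows that $2hk\cdot\E\,\mu_{c,v}(J_{c,i})$ lies between $1-7\eps-o(1)$ and $1+o(1)$.

Apply \eqref{eq:conc} with $D=d^{\tau+1}$, $a=\theta/\Delta$, $S=2|P_j|/k$ and $s=\eps/(4hk)$. The exponent is $\Omega(1/(D^2\theta\lambda^3))=\Omega(\lambda^3)$, so the failure of (a) is negligible.

A vertex fails to be required with probability at most $\eps+1/h=13/(12h)$. By \eqref{eq:conc} with the same $D$, and with $a=1$ and $S=\Delta$, the failure of (b) is negligible too. There are $\Delta^{O(1)}$ events for each $v$, and they involve only vertices within distance $\tau+5$ of $v$. The Local Lemma completes the proof.
\end{proof}

\subsection{Choosing and shifting the links}
Fix sets as in Lemma~\ref{lem:even}. A link of colour $c$ is \emph{usable} if it has not been discarded, its middle edge avoids $J_c$, and one of the following holds:
\begin{itemize}
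\item it is a pair link with both ends in $J_c$;
\item it is a moving link from $U_c\setminus J_c$ to $J_c$.
\end{itemize}
Two usable links, of any colours, \emph{clash} if they share an interior edge. Put $W_c=(J_c\setminus U_c)\cup(U_c\setminus J_c)$ and $\Lambda=\Delta^2/(2hk)$. The choice of $\eta$ gives $K\Delta\le\eps\Lambda$.

\begin{lemma}\label{lem:sample}
There are a number $\Lambda'>0$ and a set $\mathcal L$ of usable links, no two of which clash, such that for every $c\in P$:
\begin{enumerate}[(i)]
\item for every $v\in W_c$ and every label $i$, the number of links of colour $c$ in $\mathcal L$ from $v$ to $J_{c,i}$ lies between $(1-10\eps)\Lambda'$ and $(1+2\eps)\Lambda'$;
\item at most $2\eps\Lambda'$ moving links of colour $c$ in $\mathcal L$ go to any given vertex.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $v\in W_c$. By (a), between $(1-8\eps)\Lambda$ and $(1+\eps)\Lambda$ undiscarded links go from $v$ to $J_{c,i}$. Such a link is usable unless $y$ or $y'$ lies in $J_c$. By (c), this happens for at most $2d$ choices of $y$, and each of them leaves at most $d$ choices of $w\in J_c$. So between $(1-9\eps)\Lambda$ and $(1+\eps)\Lambda$ usable links go from $v$ to $J_{c,i}$. By Lemma~\ref{lem:links}, at most $\eps\Lambda$ moving links of colour $c$ go to any vertex.

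Next we count the usable links that have a given interior edge $e$, using (c) throughout. Given $c$ and $y'$, there are at most $d$ choices for $x'$. Given $c$ and $y$, there are at most $d+K\le2d$ choices for $x$. There are three cases, and in each of them $e$ has two possible orientations.
\begin{itemize}
\item If $e\in M_c$, then $e$ is the middle edge of a link of colour $c$. There are at most $4d^2$ such links.
\item If $e\in R$ plays the role of $y'x'$, then $M_c(x')\in J_c$, which leaves at most $d$ colours $c$. There are at most $4d^2$ such links. By reversal, this case covers both $R$-edges of a pair link.
\item If $e\in R$ is the first edge $xy$ of a moving link, then $x$ determines $c$, because the sets $U_c$ are disjoint. There are at most $2d$ such links.
\end{itemize}
So every edge is interior to at most $6d^2$ usable links, and every usable link clashes with at most $18d^2$ others.

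Sample each usable link independently with probability $p=d^{-3}$. Let $\mathcal L$ consist of the sampled links that clash with no other sampled link, and put $\Lambda'=p\Lambda$. Each usable link belongs to $\mathcal L$ with probability between $(1-18/d)p$ and $p$.

Apply \eqref{eq:conc} to each count in (i) and (ii), with $D=19d^2$, $a=1$, $S=2\Lambda$ and $s=\eps\Lambda'/2$. The exponent is $\Omega(\Lambda/d^{10})$ and $\Lambda\ge\Delta$, so every failure event is negligible. Each event shares variables with $\Delta^{O(1)}$ others, so all of them can be avoided.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bulk}]
Fix $c\in P$. We define a bipartite multigraph $\Gamma_c$ on $W_c$. Its left side consists of $U_c\setminus J_c$ and the vertices of $J_c\setminus U_c$ with labels at most $h$. Its right side consists of the other vertices of $J_c\setminus U_c$. Its edges are the links of colour $c$ in $\mathcal L$ that join the two sides.

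Let $A$ consist of $U_c\setminus J_c$ and the required vertices of $J_c$ on the left. Let $B$ consist of the required vertices on the right. Each side has $h$ labels, and $h-1$ of them are required. By Lemma~\ref{lem:sample}, every vertex of $A\cup B$ has degree at least $h(1-10\eps)\Lambda'$. On the other hand, every vertex sends at most
\[
\bigl((h-1)(1+2\eps)+2\eps\bigr)\Lambda'=(h-1+2\eps h)\Lambda'=h(1-10\eps)\Lambda'
\]
edges to $A\cup B$, where we used $12\eps h=1$. By Hall's theorem, each of $A$ and $B$ is covered by a matching. By the Mendelsohn--Dulmage theorem, a single matching $\mathcal L_c$ of $\Gamma_c$ covers both.

The links in $\mathcal L_c$ are vertex-disjoint paths of $G$. To see this, note that every vertex of a link is either its starting vertex in $U_c$ or lies on one of its $M_c$-edges. Two links in $\mathcal L_c$ have no end in common, so they could only meet by sharing an $M_c$-edge. They do not share a middle edge, since they do not clash. A middle edge avoids $J_c$, while every other $M_c$-edge of a link contains an end of that link in $J_c$. Finally, $J_c$ is independent, so two links sharing a non-middle $M_c$-edge would share that end.

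Let $M'_c$ be the matching obtained from $M_c$ by shifting all links in $\mathcal L_c$. Since no two links in $\mathcal L$ clash, no edge of $R$ is used twice. So the matchings $M'_c$ are pairwise disjoint.

Every vertex of $U_c\setminus J_c$ is now covered, and every newly uncovered vertex lies in $J_c$. Hence $I_c\subseteq J_c$, so the sets $I_c$ are disjoint and independent. Every required vertex of $J_c$ lies in $I_c$: either it lies in $U_c$ and was left untouched, or it is an end of a shifted link. The last assertion of the lemma now follows from Lemma~\ref{lem:even}(b).
\end{proof}

\subsection{Completing the colouring}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $M'_c$ and $I_c$ from Lemma~\ref{lem:bulk}. Give colour $c$ to the edges of $M'_c$ and to the vertices of $I_c$. This creates no conflict. Let $H$ be the spanning subgraph formed by the remaining edges, and let $Z$ be the set of remaining vertices. Put $q=\Delta+2-k$.

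A vertex of $Z$ is covered by all $k$ matchings, so it has degree $q-2$ in $H$. Every other vertex is covered by exactly $k-1$ of them, so it has degree $q-1$ in $H$. We have $\Delta/2\le q\le\Delta$, and $q=mb$ for an integer $m\le2/\eta$. The graph $G[Z]$ has maximum degree at most $2\Delta/h\le\gamma q$.

By Theorem~\ref{thm:two}, we can colour the edges of $H$ and the vertices of $Z$ without conflict, using $q$ colours outside $P$. The result is a total colouring of $G$ with $k+q=\Delta+2$ colours.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:dense} and~\ref{cor:Ktt}]
Suppose that a vertex $v$ lies on more than $\Delta^3/\log^C\Delta$ cycles of length four. Then some edge $uv$ lies on more than $2\Delta^2/\log^C\Delta$ of them. In each such cycle, the edge opposite $uv$ has both ends in $N(u)\cup N(v)$. Each edge arises in this way at most twice. So $N(u)\cup N(v)$, which has at most $2\Delta$ vertices, spans more than $\Delta^2/\log^C\Delta$ edges. Hence Corollary~\ref{cor:dense} follows from Theorem~\ref{thm:main}.

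By the K\H{o}v\'ari--S\'os--Tur\'an theorem~\cite{KST}, a $K_{t,t}$-free graph on at most $2\Delta$ vertices has $O_t(\Delta^{2-1/t})$ edges. So Corollary~\ref{cor:Ktt} follows from Corollary~\ref{cor:dense}.
\end{proof}

The bound on $4$-cycles is used only in Lemmas~\ref{lem:links} and~\ref{lem:even}. Some assumption is needed there, because Lemma~\ref{lem:bulk} fails for both tight examples. In $K_{\Delta,\Delta}$, and in a complete graph of even order, a matching whose uncovered set is independent must be perfect. A proof of the full conjecture along these lines would have to treat such dense spots separately.

\end{document}
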